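\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pF}{p_{\mathrm{Fuj}}}
\newcommand{\qsc}{q_{\mathrm{sc}}}
\newcommand{\Tm}{T_{\max}}

\begin{document}

\title[The Fujita theorem for a Riesz potential source]
{A short proof of the Fujita theorem for the heat equation with a Riesz potential source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fino and Torebek proved that the equation
\[
u_t+(-\Delta)^{\beta/2}u=I_\alpha(|u|^p),\qquad x\in\R^n,\ t>0,
\]
with $0<\alpha<n$ and $0<\beta\le2$, has the Fujita exponent $\pF=(n+\beta)/(n-\alpha)$. We give an elementary proof of their theorem in its full range, together with the local theory on which it rests.

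Blow-up follows from the differential inequality $M'\ge cM^p/(1+t)$ for the integral $M$ of $|u|^p$ over a truncated paraboloid. This inequality is read off from Duhamel's formula and covers the critical and subcritical cases at once. Global existence and boundedness both follow from one H\"older--Young estimate with the exponent $\pF$. No test function, Hardy--Littlewood--Sobolev inequality or iteration of Lebesgue exponents is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t+(-\Delta)^{\beta/2}u=I_\alpha(|u|^p),&\qquad x\in\R^n,\ t>0,\\[4pt]
u(0,x)=u_0(x),&\qquad x\in\R^n.
\end{array}\right.
\end{equation}
Throughout, $n\ge1$, $0<\alpha<n$, $0<\beta\le2$ and $p>1$. The Riesz potential is
\[
I_\alpha f=\rho*f,\qquad \rho(x)=A_\alpha|x|^{\alpha-n},
\]
where the value of the constant $A_\alpha>0$ plays no role. We write $\|\cdot\|_k$ for the norm of $L^k=L^k(\R^n)$, $k'$ for the exponent conjugate to $k$, and $B_R=\{|x|<R\}$. The positive constants $c$ and $C$ depend only on $n,\alpha,\beta,p$ and the Lebesgue exponents involved.

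\subsection{Historical background}

\subsubsection{Local sources}
For $u_t-\Delta u=u^p$, Fujita \cite{Fuj} showed that every positive solution blows up if $p<1+2/n$, whereas small solutions are global if $p>1+2/n$. Blow-up also occurs at the threshold \cite{Hay,Sug}. Above it, Weissler \cite{Wei} showed that smallness in the scale-invariant Lebesgue norm suffices for global existence. With fractional diffusion the threshold becomes $1+\beta/n$ \cite{NS,Sug}. In both cases it is the value of $p$ for which the scale-invariant space is $L^1$.

\subsubsection{Nonlocal sources}
Cazenave, Dickstein and Weissler \cite{CDW} found that this rule fails for a source with memory. For \eqref{P} with $\beta=2$, Mitidieri and Pohozaev \cite{MP} proved nonexistence of nontrivial global solutions when $p\le(n+2)/(n-\alpha)$, and conjectured that the bound is sharp. Fino and Torebek \cite[Theorem~1.4]{FT} confirmed the conjecture and established the dichotomy between blow-up and global existence for all $\beta\in(0,2]$. The same source has since been studied for the damped wave equation \cite{TDP}.

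\subsection{Motivation}
The proof in \cite{FT} is the only proof of that theorem known to us. Its blow-up part passes to a weak formulation, estimates the fractional Laplacian of cut-off functions by a convexity inequality, and treats the critical exponent by an additional two-parameter limit. Its existence part uses the Hardy--Littlewood--Sobolev inequality in two fixed-point constructions, one local and one global. The two solutions are then identified, and boundedness is sought by raising the integrability in stages. This suggests two questions.
\begin{description}
\item[Question 1] Can blow-up, including the critical case, be seen directly in the integral equation?
\item[Question 2] Can a single elementary estimate show that the local solution is both global and bounded?
\end{description}
We show that the answer to both is yes.

\subsection{Main results}
Let $S(t)=e^{-t(-\Delta)^{\beta/2}}$, and let $X_s=L^s\cap L^\infty$ with the norm $\|f\|_{X_s}=\|f\|_s+\|f\|_\infty$. We call $s$ \emph{admissible} if
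\begin{equation}\label{adm}
\frac{n}{n-\alpha}<s<\frac{n(p-1)}{\alpha}.
\end{equation}
Admissible exponents exist exactly when $p>n/(n-\alpha)$.

\begin{definition}
A \textbf{mild solution} of \eqref{P} in $X_s$ on $[0,T)$ is a measurable function $u$ such that $\|u(t)\|_{X_s}$ is bounded on compact subintervals of $[0,T)$ and
\begin{equation}\label{mild}
u(t)=S(t)u_0+\int_0^tS(t-\tau)I_\alpha(|u(\tau)|^p)\,d\tau,\qquad 0\le t<T.
\end{equation}
\end{definition}

The first statement specifies the solution under discussion; compare \cite[Theorem~1.2]{FT}.

\begin{theorem}[Local existence]\label{local}
Let $s$ be admissible and $u_0\in X_s$. Then \eqref{P} has a unique maximal mild solution $u$ in $X_s$, and $u\in C([0,\Tm),L^s)$. If $\Tm<\infty$, then
\begin{equation}\label{alt}
\|u(t)\|_s+\|u(t)\|_\infty\longrightarrow\infty\qquad\text{as }t\uparrow\Tm.
\end{equation}
Both $u$ and $\Tm$ are the same for all admissible $s$ with $u_0\in X_s$.
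\end{theorem}

The equation is invariant under $u\mapsto\lambda^{(\alpha+\beta)/(p-1)}u(\lambda^\beta t,\lambda x)$. The Lebesgue exponent whose norm is preserved by this scaling, and the Fujita exponent, are
\[
\qsc=\frac{n(p-1)}{\alpha+\beta},\qquad\qquad
\pF=1+\frac{\alpha+\beta}{n-\alpha}=\frac{n+\beta}{n-\alpha}.
\]
Here is the main theorem of \cite{FT}, with an explicit bound added in (ii).

\begin{theorem}[Fino--Torebek]\label{main}
Let $n\ge1$, $0<\alpha<n$ and $0<\beta\le2$.
\begin{itemize}
\item[(i)] Let $n/(n-\alpha)<p\le\pF$, and let $u_0\in L^1\cap L^\infty$ satisfy $u_0\ge0$ and $\int u_0>0$. Then the mild solution blows up in finite time: $\Tm<\infty$, and \eqref{alt} holds for every admissible $s$.
\item[(ii)] Let $p>\pF$. There is $\varepsilon=\varepsilon(n,\alpha,\beta,p)>0$ such that, if $u_0\in L^{\qsc}\cap L^\infty$ and $\|u_0\|_{\qsc}<\varepsilon$, then $\Tm=\infty$ and
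\[
\sup_{t\ge0}\|u(t)\|_\infty\le2\|u_0\|_\infty.
\]
\end{itemize}
\end{theorem}

\begin{remark}${}$
\begin{itemize}
\item[(a)] In (ii), $u_0$ may change sign and $\|u_0\|_\infty$ may be arbitrarily large.
\item[(b)] Both parts come from the kernel $K_t$ of the single operator $S(t)I_\alpha$. For $p>n/(n-\alpha)$ one has $\int K_t^p\,dx=Ct^{(n-p(n-\alpha))/\beta}$, and $\pF$ is the value of $p$ for which this equals $C/t$.
\item[(c)] The paper \cite{FT} also contains nonexistence results for weak solutions and more general kernels. They are separate from Theorem~\ref{main} and are not treated here.
\end{itemize}
\end{remark}

The tools below have a long history. Reducing blow-up to an ordinary differential inequality goes back to Kaplan \cite{Kap} and Fujita \cite{Fuj}. Within the test function method, Ikeda and Sobajima \cite{IS} used such an inequality for a space-time integral of $|u|^p$ to handle critical and subcritical exponents together. Bounding the Riesz kernel from below on a ball is also a step in \cite{FT}; for stationary Liouville theorems obtained from integral representations, see \cite{CDM}. The local theory follows Segal's scheme \cite{Seg}. Time-weighted Lebesgue norms are due to Weissler \cite{Wei} and Kato \cite{Kat}, and are used in \cite{CDW,FT}. Our contribution lies in the functional \eqref{M} and in the choice of exponents \eqref{mr}, which lets one estimate control two norms.

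\section{Preliminaries}

The operator $S(t)$ is convolution with $G_t(x)=(2\pi)^{-n}\int e^{ix\cdot\xi-t|\xi|^\beta}d\xi$. We use the classical facts (see \cite{BG}) that
\begin{equation}\label{G}
G_1\text{ is a bounded probability density},\qquad G_t(x)=t^{-n/\beta}G_1(t^{-1/\beta}x).
\end{equation}
Thus $S(t)$ is a positive contraction semigroup on every $L^k$, strongly continuous if $k<\infty$, and Young's inequality gives
\begin{equation}\label{lin}
\|S(t)f\|_r\le Ct^{-\frac n\beta(\frac1q-\frac1r)}\|f\|_q,\qquad 1\le q\le r\le\infty.
\end{equation}
Young's inequality followed by H\"older's also gives
\begin{equation}\label{HY}
\|f*(gh)\|_k\le\|f\|_m\|g\|_{m'}\|h\|_k,\qquad 1\le m\le k\le\infty.
\end{equation}
We split the Riesz kernel as $\rho=\rho_0+\rho_1$ with $\rho_0=\rho\mathbf 1_{B_1}$, so that
\begin{equation}\label{split}
\rho_0\in L^1,\qquad \rho_1\in L^m\quad\text{for every }m>\frac{n}{n-\alpha}.
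\end{equation}
Finally, put $K_t=\rho*G_t\ge0$. By Tonelli's theorem, \eqref{mild} reads
\begin{equation}\label{duh}
u(t)=S(t)u_0+\int_0^tK_{t-\tau}*|u(\tau)|^p\,d\tau.
\end{equation}

\begin{lemma}\label{kernel}${}$
\begin{itemize}
\item[(i)] If $|x|\le2R$ and $0<t\le R^\beta$, then $K_t(x)\ge cR^{\alpha-n}$.
\item[(ii)] If $m=\pF$, then $\|K_t\|_m=Ct^{-1/m}$ for all $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{G},
\[
K_t(x)=A_\alpha\int_{\R^n}|x-t^{1/\beta}z|^{\alpha-n}G_1(z)\,dz.
\]
In case (i) we have $|x-t^{1/\beta}z|\le R(2+|z|)$, which gives the claim. The formula also shows that $K_t(x)=t^{(\alpha-n)/\beta}K_1(t^{-1/\beta}x)$. Since $m(n-\alpha)=n+\beta$, it follows that $\|K_t\|_m^m=t^{-1}\|K_1\|_m^m$. By \eqref{split}, $\|K_1\|_m\le\|\rho_0\|_1\|G_1\|_m+\|\rho_1\|_m\|G_1\|_1<\infty$.
\end{proof}

\section{Local existence}

\begin{proof}[Proof of Theorem \ref{local}]
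Write $F(u)=I_\alpha(|u|^p)$.

\smallskip\noindent
\emph{Step 1. A Lipschitz bound.} Let $n/(n-\alpha)<k\le\infty$. As $m\downarrow n/(n-\alpha)$ we have $m'\uparrow n/\alpha$. By \eqref{adm} we can therefore fix $m>n/(n-\alpha)$ with $m\le k$ and $m'(p-1)\ge s$. For $u,v\in X_s$ and $w=|u|+|v|$ we have $\big||u|^p-|v|^p\big|\le pw^{p-1}|u-v|$. Hence \eqref{HY} and \eqref{split} give
\begin{equation}\label{lip}
\begin{split}
\|F(u)-F(v)\|_k&\le p\Big(\|\rho_0\|_1\|w\|_\infty^{p-1}+\|\rho_1\|_m\|w\|_{m'(p-1)}^{p-1}\Big)\|u-v\|_k\\
&\le C\big(\|u\|_{X_s}+\|v\|_{X_s}\big)^{p-1}\|u-v\|_k.
\end{split}
\end{equation}

\smallskip\noindent
\emph{Step 2. The maximal solution.} Let $L>\|u_0\|_{X_s}$, and let $E$ be the closed subset of $C([0,T],L^s)$ defined by $\sup_t\|u(t)\|_{X_s}\le2L$. By \eqref{lip} with $k=s$ and $k=\infty$, all $u,v\in E$ satisfy
\[
\|F(u(t))\|_{X_s}\le CL^p,\qquad \|F(u(t))-F(v(t))\|_s\le CL^{p-1}\|u(t)-v(t)\|_s.
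\]
So the right-hand side of \eqref{mild} is a strict contraction of $E$ into itself when $T=cL^{1-p}$. Any two mild solutions agree on their common interval, by \eqref{lip} with $k=s$ and Gronwall's lemma. The local solutions thus glue to a unique maximal one. Restarting at time $t$ gives $\Tm-t\ge c\|u(t)\|_{X_s}^{1-p}$, which implies \eqref{alt}.

\smallskip\noindent
\emph{Step 3. Independence of $s$.} Let $s<\sigma$ be admissible and $u_0\in X_s\subset X_\sigma$. By uniqueness, the maximal solution in $X_\sigma$ extends the one in $X_s$. Step~1, applied to $\sigma$ with $k=s$ and $v=0$, gives $\|F(u)\|_s\le C\|u\|_{X_\sigma}^{p-1}\|u\|_s$. By Gronwall's lemma, $\|u(t)\|_{X_s}$ cannot blow up while $\|u(t)\|_{X_\sigma}$ stays bounded. The two maximal times are therefore equal.
\end{proof}

\section{Blow-up}

\begin{proof}[Proof of Theorem \ref{main}-(i)]
The datum lies in every admissible $X_s$, so by Theorem~\ref{local} it suffices to rule out $\Tm=\infty$. Suppose that $\Tm=\infty$. After a translation, $u_0$ does not vanish almost everywhere in $B_1$. Set
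\begin{equation}\label{M}
R(t)=(1+t)^{1/\beta},\qquad M(t)=\int_0^t\int_{B_{R(\tau)}}|u(\tau,y)|^p\,dy\,d\tau.
\end{equation}
Since $u$ is continuous in $L^s$ and bounded on bounded time intervals, $M$ is of class $C^1$. It is nondecreasing and $M'(0)>0$, so $M(t)>0$ for $t>0$.

If $0<\tau<t$, $x\in B_{R(t)}$ and $y\in B_{R(\tau)}$, then $K_{t-\tau}(x-y)\ge cR(t)^{\alpha-n}$ by Lemma~\ref{kernel}-(i). As $S(t)u_0\ge0$, formula \eqref{duh} yields
\begin{equation}\label{low}
u(t,x)\ge cR(t)^{\alpha-n}M(t)\qquad\text{for a.e. }x\in B_{R(t)}.
\end{equation}
Take the $p$-th power and integrate over $B_{R(t)}$. The hypothesis $p\le\pF$ says that $n-p(n-\alpha)\ge-\beta$, so
\[
M'(t)\ge cR(t)^{n-p(n-\alpha)}M(t)^p\ge\frac{c}{1+t}\,M(t)^p.
\]
Consequently
\[
\frac{M(1)^{1-p}}{p-1}\ge\int_1^\infty\frac{M'(t)}{M(t)^p}\,dt\ge c\int_1^\infty\frac{dt}{1+t}=\infty,
\]
a contradiction.
\end{proof}

\begin{remark}
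The same proof gives blow-up for every nonzero $u_0\in L^1\cap L^\infty$, whatever its sign or mean. Indeed, positivity served only to discard $S(t)u_0$. In general $|S(t)u_0|\le CR(t)^{-n}\|u_0\|_1$ for $t\ge1$, by \eqref{lin}. Since $\alpha>0$ and $M(t)\ge M(1)>0$, inequality \eqref{low} still holds, with $c/2$ in place of $c$, from some time $t_0\ge1$ on. It remains to integrate over $(t_0,\infty)$.
\end{remark}

\section{Global existence}

\begin{proof}[Proof of Theorem \ref{main}-(ii)]
Set
\begin{equation}\label{mr}
m=\pF,\qquad r=m'(p-1)=\frac{n+\beta}{n}\,\qsc.
\end{equation}
From $p>m$ we get $\qsc>1$ and $r>m'(m-1)=m$. Since $m>n/(n-\alpha)$ and $m'<n/\alpha$, the exponent $r$ is admissible. Also $u_0\in X_r$, because $r>\qsc$. Let $u$ be the maximal solution. For $T<\Tm$ put
\[
N_k(T)=\sup_{0\le t\le T}t^{1/k}\|u(t)\|_k,\qquad k\in\{r,\infty\},
\]
where $t^{1/\infty}=1$. Both quantities are finite, $N_r$ is continuous, and $N_r(0)=0$.

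Let $k\in\{r,\infty\}$ and $0<t\le T$. Apply \eqref{HY} with $g=|u|^{p-1}$ and $h=|u|$, and use Lemma~\ref{kernel}-(ii) and $(p-1)/r=1/m'$:
\begin{equation}\label{key}
\begin{split}
\int_0^t\big\|K_{t-\tau}*|u(\tau)|^p\big\|_k\,d\tau
&\le C\int_0^t(t-\tau)^{-\frac1m}\|u(\tau)\|_r^{p-1}\|u(\tau)\|_k\,d\tau\\
&\le CN_r^{p-1}N_k\int_0^t(t-\tau)^{-\frac1m}\tau^{-\frac1{m'}-\frac1k}\,d\tau\\
&=CN_r^{p-1}N_k\,t^{-\frac1k}.
\end{split}
\end{equation}
The last integral converges because $1<m<k$. Moreover $\frac n\beta(\frac1{\qsc}-\frac1r)=\frac1r$, so \eqref{lin} gives $\|S(t)u_0\|_r\le Ct^{-1/r}\|u_0\|_{\qsc}$. Inserting these bounds in \eqref{duh}, we obtain, with $C_0=C_0(n,\alpha,\beta,p)$,
\begin{equation}\label{two}
N_r\le C_0\|u_0\|_{\qsc}+C_0N_r^{p},\qquad\qquad
N_\infty\le\|u_0\|_\infty+C_0N_r^{p-1}N_\infty.
\end{equation}

Define $\delta$ and $\varepsilon$ by $C_0\delta^{p-1}=1/2$ and $C_0\varepsilon=\delta/2$, and let $\|u_0\|_{\qsc}<\varepsilon$. The first inequality in \eqref{two} excludes the value $N_r(T)=\delta$. By continuity, $N_r(T)<\delta$ for all $T<\Tm$. The second inequality then gives $N_\infty(T)\le2\|u_0\|_\infty$. Thus
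\[
\|u(t)\|_r\le\delta t^{-1/r},\qquad \|u(t)\|_\infty\le2\|u_0\|_\infty,\qquad 0<t<\Tm,
\]
and \eqref{alt} with $s=r$ forces $\Tm=\infty$.
\end{proof}

\end{document}
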